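\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{{\rm d}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\he}{\hat{e}}
\newcommand{\bv}{{\bf v}}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\qq}{/\!/}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Sym}{\operatorname{Sym}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Localizing the gauged B-model to arbitrary K\"ahler quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the B-twisted gauged sigma-model with K\"ahler target $X$, compact gauge group $G$ and a superpotential, allowing arbitrary stabilizers. Its localization locus is determined in every genus. When $X$ is equivariantly Calabi-Yau and the scalar potential is proper, the zero-mode integral that defines the sphere correlators is shown to equal an integral over the regular part of $X\qq G$. This is exact for every coupling and every Fayet-Iliopoulos parameter, however singular the quotient. For affine targets it leads to a residue formula valid for non-abelian groups. For algebraic targets we also find the kernel and cokernel of the map from the invariant chiral ring of $X$ to the chiral ring of any orbifold quotient.
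\end{abstract}

\tableofcontents

\section{Introduction}

Two-dimensional gauge theories are one of the main ways of constructing and comparing sigma-models with Calabi-Yau target. The method goes back to Witten's linear models \cite{W3}, where a single theory describes a whole family of K\"ahler quotients as the Fayet-Iliopoulos (FI) parameter varies. The non-linear version was twisted by Baptista \cite{Bap}, who showed that an equivariant Calabi-Yau $X$ supports a gauged B-model and that this model localizes to $X\qq G$. More precisely, he identified the common fixed points of two supercharges with the critical set of the superpotential in $X\qq G$, provided that the worldsheet is a sphere or that $G$ acts freely on $\mu^{-1}(0)$.

This leaves three questions. The first is what the localization locus becomes in positive genus when there are stabilizers. The second is whether the correlation functions, and not only the fixed points, are those of the quotient, even when the quotient is singular. The third, raised explicitly at the end of \cite{Bap}, is how the invariant chiral ring of $X$ differs from the chiral ring of $X\qq G$. Stabilizers of positive dimension cannot be dismissed here as non-generic. A semisimple group has no FI-parameter with which to remove them, and for $U(k)$ they can persist throughout a phase \cite{HT}. The aim of this paper is to answer the three questions for any compact connected group.

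The closest earlier work is the following. Without gauge fields the sphere correlators were found in \cite{Va, W1}, and were extended to compact critical sets in \cite{HeL, LLS, CL}. For abelian linear models, Doroud and Gomis \cite{DG} localized the untwisted sphere partition function to the quotient and showed that it does not depend on the FI-parameter. Different orbifold phases have been compared through their B-branes, for tori in \cite{HHP, HL, BFK} and for quasi-symmetric representations in \cite{HLS}; see \cite{EHKR} for recent non-abelian work. Singular quotients have been studied for Witten's integral of equivariant differential forms \cite{W2}, where the singular strata do in general contribute \cite{JKKW, KR}. We will see that the B-model behaves differently.

\medskip

The contents of the paper are as follows. Its four results are labelled (A) to (D).

In section 2 we show that the fixed points of $Q_B$ coincide with the common fixed points of the two supercharges, which in \cite{Bap} appeared to form a smaller set. Result (A) then describes the moduli space in every genus. It projects onto the critical set in $X\qq G$, and the fibre over an orbit is the character variety of its complexified stabilizer. This uses the Corlette-Donaldson theorem, and contains the cases treated in \cite{Bap}.

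In section 3 we turn to the correlators on the sphere. Result (B), the main one of the paper, says that the zero-mode integral over $X$ equals an absolutely convergent B-model integral over the orbifold part of $X\qq G$. There are no corrections at finite coupling, no terms supported on the singularities, and no dependence on the FI-parameter, even on the walls between phases. Evaluating at the most singular value of the parameter gives result (C), an algebraic residue formula for affine targets. As an application we verify, for these correlators, the duality of Hori and Tong between $SU(k)$ and $SU(N-k)$.

In section 4 we compare the chiral rings. The natural map between them is in general neither injective nor surjective. Result (D) identifies its kernel by a criterion that does not involve the FI-parameter, and expresses its cokernel through the unstable strata.

\medskip

As is customary, the sphere correlators are here defined by the integral over constant modes. We do not construct the full path-integral, and all our statements about correlators concern that finite-dimensional integral. Correlators in positive genus and the twisted sectors of the chiral ring are not discussed. Conventions are collected in appendix A.

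\section{Localization and moduli spaces}

\subsection{The fixed points of $Q_B$}

Let $\Sigma$ be a closed connected Riemann surface, and let $W$ be a $G$-invariant holomorphic function on $X$ with critical set $C$. The bosonic fields of the model are a connection $A$ on a principal $G$-bundle $P\to\Sigma$, a form $\xi\in\Omega^1(\Sigma;\g_P)$ and a section $\phi$ of $P\times_G X$. By \cite[\S 4.2]{Bap} the fixed points of $Q_B$ are the solutions of
\begin{align}
\dd^A\phi+J\hat\xi &=0 & F_{A+i\xi}&=0 \label{fix}\\
\ast\nabla^A\!\ast\xi+2e^2\,\mu\circ\phi&=0 & (\dd W)\circ\phi&=0\ , \nonumber
\end{align}
where $\hat\xi=\xi^a(\he_a\circ\phi)$. Pair the third equation with $\mu\circ\phi$ and integrate by parts. The first equation and the identity $\dd\mu_a(J\he_b)=g_X(\he_a,\he_b)$ then give
\begin{equation*}
2e^2\int_\Sigma|\mu\circ\phi|^2\ =\ \int_\Sigma\langle\nabla^A(\mu\circ\phi),\xi\rangle\ =\ \int_\Sigma\langle\dd\mu(\dd^A\phi),\xi\rangle\ =\ -\int_\Sigma|\hat\xi|^2\ .
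\end{equation*}
Both sides must vanish. Hence (\ref{fix}) is equivalent to
\begin{gather}
\dd^A\phi=0\ ,\qquad \hat\xi=0\ ,\qquad \mu\circ\phi=0\ ,\qquad (\dd W)\circ\phi=0\ , \label{vac}\\
F_A-\tfrac12[\xi,\xi]=0\ ,\qquad \nabla^A\xi=0\ ,\qquad \nabla^A\!\ast\xi=0\ . \label{hit}
\end{gather}
These are the equations found in \cite{Bap} for the common fixed points of $\overline Q_+$ and $\overline Q_-$, so the two localization loci considered there always agree.

\subsection{The moduli space in any genus}

Call ${\mathcal M}_B$ the set of isomorphism classes of solutions $(P,A,\xi,\phi)$, with all bundles $P$ allowed, and write $G_x$ for the stabilizer of $x\in X$.

\medskip\noindent
{\bf (A)} {\it There is a natural surjection ${\mathcal M}_B\to(C\cap\mu^{-1}(0))/G$ whose fibre over the orbit of $x$ is in bijection with
\begin{equation}
{\rm Hom}(\pi_1\Sigma,\,G_x^\CC)\qq G_x^\CC\ . \label{char}
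\end{equation}
The surjection is a bijection if and only if $\Sigma$ is a sphere or $G$ acts freely on $C\cap\mu^{-1}(0)$. In positive genus a fibre is finite if and only if $G_x$ is finite.}
\medskip

To prove this, regard $\phi$ as an equivariant map $P\to X$. By (\ref{vac}) it is constant along horizontal paths, so its image is a single orbit $G\cdot x$ in $C\cap\mu^{-1}(0)$. This defines the projection. The set $P_x=\phi^{-1}(x)$ is a principal $G_x$-bundle. The equation $\dd^A\phi=0$ says that $A$ reduces to $P_x$, and $\hat\xi=0$ says that $\xi$ takes values in the adjoint bundle of $P_x$. Conversely, a solution of (\ref{hit}) on any $G_x$-bundle induces a solution of (\ref{vac}) and (\ref{hit}), with $\phi[p,g]=g^{-1}x$. Isomorphisms correspond under these two constructions.

The fibre is therefore the moduli space of Hitchin's equations (\ref{hit}) for the group $H=G_x$. A solution is the same as a flat $H^\CC$-bundle together with an equivariant harmonic map from the universal cover of $\Sigma$ to $H^\CC/H$, whether or not $H$ is connected. By \cite{Cor, Don, La} such a map exists if and only if the monodromy has reductive Zariski closure, and it is then unique up to automorphisms of the flat bundle. The conjugacy classes of these monodromies are the points of (\ref{char}).

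In genus zero (\ref{char}) is a point. In positive genus $\pi_1\Sigma$ surjects onto $\mathbb Z$, so (\ref{char}) contains the set of semisimple conjugacy classes of $G_x^\CC$. That set is a point only for trivial $G_x$, and is finite only for finite $G_x$. The converses are clear.

\section{Correlation functions}

\subsection{Observables and the zero-mode integral}

From now on $X$ carries a $G$-invariant and nowhere-vanishing holomorphic $n$-form $\Omega$. This is the equivariant Calabi-Yau condition of \cite{Bap}, together with the holomorphy that is needed to define correlators already for trivial $G$. Identify the fermions $\overline{\eta^k}$ and $\theta_k$ of \cite{Bap} with $\dd\bar w^k$ and $-2\,\partial/\partial w^k$. The gauge-invariant operators built from these and from $\phi$ then form a graded-commutative algebra, on which $Q_B$ acts as a differential:
\begin{equation*}
\cP=\bigoplus_{p,q}\Omega^{0,p}(X;\Lambda^qTX)^G\ ,\qquad Q=\db+\iota_{\dd W}\ .
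\end{equation*}
For $b\in\cP$ let $b_n$ be its component with $q=n$, and put $[b]=\Omega\wedge\langle\Omega,b_n\rangle$. This is a differential form of type $(n,\ast)$. Since $\iota_{\dd W}b$ has no component with $q=n$,
\begin{equation}
\dd[b]=(-1)^n[Qb]\ . \label{stokes}
\end{equation}

Let $v_a$ be the $(1,0)$-part of $\he_a$, and set
\begin{equation*}
\bv=v_1\wedge\cdots\wedge v_r\ ,\qquad \tO=\iota_{v_r}\cdots\iota_{v_1}\Omega\ .
\end{equation*}
Both are invariant and holomorphic, and $Q\bv=0$ because $W$ is invariant. Call $X^\circ$ the set of points with finite stabilizer, which is also the set where $\mu$ is a submersion. The property on which everything below depends is that
\begin{equation}
\bv=0\quad\text{and}\quad\tO=0\qquad\text{at every point of }X\setminus X^\circ\ . \label{van}
\end{equation}

We also need the vector field $s=h^{j\bar k}\,\overline{\partial_kW}\,\partial_j$, for which $Qs=|\dd W|^2+\db s$. A smooth function $F$ can be applied to $Qs$ by Taylor expansion in the nilpotent term $\db s$. If $F(x)=1+xF_1(x)$, then
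\begin{equation}
F(Qs)=1+Q\bigl(s\,F_1(Qs)\bigr)\ . \label{FQ}
\end{equation}

On the sphere the one-form fields have no zero modes. What remains are the constant values of $\phi$, $\bar\eta$, $\theta$ and of two gauginos $\omega^a$, $\lambda^a$. With the auxiliary fields eliminated, the action of \cite[\S 4.1]{Bap} on these modes is
\begin{equation*}
(\vol\Sigma)\,\bigl\{\,2e^2|\mu|^2+\tfrac14\,Qs-2i\,\omega^av_a-2\,\lambda^a\,\db\mu_a\,\bigr\}\ .
\end{equation*}
Integration over the $\omega^a$ brings down $\bv$, and integration over the $\lambda^a$ brings down $\db\mu_1\cdots\db\mu_r$. The measure for the other modes is $\int_X[\,\cdot\,]$, and against a form of type $(n,\ast)$ one may replace $\db\mu_a$ by $\dd\mu_a$. Up to normalization, the zero-mode integral of a $Q$-closed $b\in\cP$ is thus
\begin{equation}
\frac1{\vol G}\int_X\mu^\ast\tau\wedge\bigl[\,\bv\,b\,e^{-\ell\,Qs}\,\bigr]\ . \label{zm}
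\end{equation}
Here $\ell=(\vol\Sigma)/4$, and $\tau$ is the $r$-form on $\g^\ast$ of total integral one with density proportional to $\exp(-2e^2(\vol\Sigma)|t|^2)$. A change of FI-parameter translates $\tau$ by a central element.

\subsection{Cut-offs}

It is useful to define the correlators under a weak compactness hypothesis. We assume that there is a connected, coadjoint-invariant open set $U\subset\g^\ast$, containing $0$, such that
\begin{equation}
\mu:\ C\cap\mu^{-1}(U)\longrightarrow U\qquad\text{is proper,} \label{prop}
\end{equation}
and we work on $\mu^{-1}(U)$. Whenever the space of vacua $C\cap\mu^{-1}(0)$ is compact, this holds for a small ball $U$ once $X$ is replaced by a relatively compact invariant neighbourhood of that space.

Call a closed subset of $\mu^{-1}(U)$ {\it tame} if it is proper over $U$. A {\it cut-off} is an even element $\Theta=1-Q\zeta$ of $\cP$ with tame support. Cut-offs exist by the construction used in the non-gauged case \cite{LLS, CL}. Indeed, by (\ref{prop}) there is an invariant function $\chi$ with tame support that equals $1$ near $C$. Since $Q(s/Qs)=1$ away from $C$, one can take $\zeta=(1-\chi)\,s/Qs$. For $Q$-closed $b$ define
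\begin{equation}
\langle b\rangle=\frac1{\vol G}\int\mu^\ast\tau\wedge[\,\bv\,b\,\Theta\,]\ , \label{corr}
\end{equation}
where now $\tau$ is any $r$-form with compact support in $U$ and integral one.

The integrand has compact support, and $[\bv b\Theta]$ is closed by (\ref{stokes}). Two choices of $\tau$ differ by the derivative of a compactly supported form, because $U$ is connected. Two cut-offs differ by
\begin{equation*}
\Theta-\Theta'=Q(\Theta\zeta'-\Theta'\zeta)\ ,
\end{equation*}
where the primitive has tame support. So by Stokes' theorem $\langle b\rangle$ depends neither on $\tau$ nor on $\Theta$, and it vanishes for $Q$-exact $b$.

Suppose now that the scalar potential $|\mu|^2+|\dd W|^2$ is proper, so that we can take $U=\g^\ast$. Regularize (\ref{zm}) by replacing $e^{-\ell x}$ with $F_R(x)=e^{-\ell x}\chi_0(x/R)$ and $\tau$ with $\tau_R=\chi_0(|t|^2/R)\,\tau$, where $\chi_0$ has compact support and equals $1$ near $0$. By (\ref{FQ}) the element $F_R(Qs)$ is a cut-off. The regularized integral is therefore $\langle b\rangle\int\tau_R$, which tends to $\langle b\rangle$ as $R\to\infty$. If each term in the expansion of (\ref{zm}) in powers of $\db s$ converges absolutely, then by dominated convergence no regularization is needed.

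\subsection{Exact localization to the quotient}

For central $t\in U$ put $M_t=\mu^{-1}(t)\cap X^\circ$. The regular part of the K\"ahler quotient at level $t$ is the orbifold $Y_t^\circ=M_t/G$, of complex dimension $d=n-r$. It may be empty or incomplete. Along $M_t$ the $v_a$ are linearly independent and span a holomorphic foliation, and $\pi:M_t\to Y_t^\circ$ is locally the restriction of the projection to the leaf space. The form $\tO$ is basic for this foliation, and so defines a holomorphic volume form $\Omega_Y$ on $Y_t^\circ$.

An element $b\in\cP$ induces a polyvector-valued form $\kappa_t(b)$ on $Y_t^\circ$. One projects the polyvector part modulo the $v_a$, and restricts the form part to the horizontal bundle $TM_t\cap J\,TM_t\simeq\pi^\ast TY_t^\circ$. The projection is holomorphic and the $(0,1)$-part of the horizontal bundle is involutive, so $\kappa_t$ is a homomorphism of differential algebras. Write $[\,\cdot\,]_Y$ for the bracket defined by $\Omega_Y$.

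\medskip\noindent
{\bf (B)} {\it Assume (\ref{prop}). For every $Q$-closed $b\in\cP$, every cut-off $\Theta$ and every central $t\in U$, whether or not it is a regular value of $\mu$,
\begin{equation}
\langle b\rangle\ =\ \int_{Y_t^\circ}\bigl[\,\kappa_t(b)\,\kappa_t(\Theta)\,\bigr]_Y\ . \label{loc}
\end{equation}
The integral converges absolutely and is independent of $t$. If the scalar potential is proper, it also equals the regularized zero-mode integral (\ref{zm}), for all values of $e$, of $\vol\Sigma$ and of the FI-parameter.}
\medskip

At a regular value $\kappa_t(\Theta)$ has compact support, and (\ref{loc}) is the usual Landau-Ginzburg correlator of the quotient. For $W=0$ one takes $\Theta=1$ and obtains the usual Yukawa coupling. The last sentence of (B) was established in section 3.2. For the rest we push forward along the moment map, in the manner of Duistermaat and Heckman \cite{DH}, and show that the resulting density is continuous across the singular values.

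\subsubsection*{A bound on the level sets}

We first claim that for every compact $K\subset X$
\begin{equation}
\sup_{t\in\g^\ast}\ \vol_{2n-r}\bigl(\mu^{-1}(t)\cap X^\circ\cap K\bigr)\ <\ \infty\ . \label{bound}
\end{equation}
It is enough to check this near each orbit $G\cdot x$. By the Marle-Guillemin-Sternberg normal form \cite[\S 41]{GS}, a neighbourhood of the orbit is diffeomorphic to a neighbourhood of the zero section in $G\times_{G_x}({\mathfrak m}^\ast\times V_x)$, with
\begin{equation*}
\mu[g,\nu,w]={\rm Ad}_g^\ast\bigl(\mu(x)+\nu+\mu_{V_x}(w)\bigr)\ .
\end{equation*}
Here ${\mathfrak m}^\ast$ is a subspace of $\g^\ast$, $V_x$ is the symplectic slice and $\mu_{V_x}$ is quadratic. A compact group is a real algebraic group of matrices, so $G\times{\mathfrak m}^\ast\times V_x$ is a real algebraic manifold on which the lift of $\mu$ is polynomial. Inside a fixed ball, the regular parts of its fibres form a semialgebraic family of submanifolds, all of the same dimension. The number of isolated points in which a member of the family meets an affine subspace is uniformly bounded. By the Cauchy-Crofton formula so is its volume \cite[ch.~5]{YC}. These submanifolds are $G_x$-bundles over the ones in (\ref{bound}), and any two metrics are comparable on a compact set. The claim follows.

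\subsubsection*{The fibre integral}

Put $\beta=[\bv b\Theta]$. For any $t\in U$, central or not, define
\begin{equation*}
I(t)=\int_{\mu^{-1}(t)\cap X^\circ}\beta\ .
\end{equation*}
This converges absolutely by (\ref{bound}), since $\beta$ has tame support. Given $\epsilon>0$, choose a smooth function $0\le\psi\le1$ that vanishes where $|\beta|\le\epsilon/2$ and equals $1$ where $|\beta|\ge\epsilon$. By (\ref{van}) the support of $\psi\beta$ is a tame set contained in $X^\circ$. There $\mu$ is a submersion, so the fibre integral of $\psi\beta$ is a smooth function of $t$. The remainder $(1-\psi)\beta$ has norm at most $\epsilon$. By (\ref{bound}) its fibre integral is $O(\epsilon)$, uniformly on compact subsets of $U$. Hence $I$ is continuous.

Since $\beta$ vanishes outside $X^\circ$, Fubini's theorem turns (\ref{corr}) into
\begin{equation*}
\int_UI\,\tau=(\vol G)\,\langle b\rangle\ .
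\end{equation*}
This holds for every compactly supported $\tau$ of integral one. So the continuous function $I$ is everywhere equal to $(\vol G)\langle b\rangle$.

Finally let $t$ be central, and let $\vartheta^a$ be the connection forms of the horizontal bundle on $M_t$. Along $M_t$ they are the restrictions of the $(1,0)$-forms that are dual to the $v_a$ and vanish on horizontal vectors. Therefore
\begin{equation}
\Omega|_{M_t}=\vartheta^1\wedge\cdots\wedge\vartheta^r\wedge\pi^\ast\Omega_Y\ . \label{split}
\end{equation}
Pairing $\Omega$ with $\bv\,b\,\Theta$ is the same, up to sign, as pairing $\tO$ with $b\,\Theta$. Only the horizontal part of the resulting form survives multiplication by (\ref{split}). In top degree we thus have
\begin{equation*}
\beta|_{M_t}=\pm\,\vartheta^1\wedge\cdots\wedge\vartheta^r\wedge\pi^\ast[\kappa_t(b\,\Theta)]_Y\ .
\end{equation*}
Integration along the orbits gives a factor $\vol G$. This yields (\ref{loc}) up to a sign that depends only on $n$ and $r$, and which we absorb in the orientation of $\g^\ast$. This proves (B).

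\subsection{A residue formula for affine targets}

Let $X$ be a smooth, closed, $G^\CC$-invariant subvariety of a unitary representation $V$, with the induced metric and the quadratic moment map. Take $\Omega$ and $W$ to be algebraic and $d>0$. The linear models are the case $X=V$. The chiral ring of \cite{Bap} is, in its polynomial version,
\begin{equation*}
R=\CC[X]^G\big/\{\dd W(w):\ w\text{ an invariant polynomial vector field}\}\ ,
\end{equation*}
and we assume that it has finite dimension.

By the Kempf-Ness theorem $\mu^{-1}(0)/G$ is the affine variety $Y_0={\rm Spec}\,\CC[X]^G$. The map $X\to\g^\ast\times Y_0$ is proper, because on $V$ it is given by homogeneous functions with no common zero except the origin. As $\dim R<\infty$, the image of $C$ in $Y_0$ is finite. So (\ref{prop}) holds with $U=\g^\ast$.

If $Y_0^\circ$ is empty, (B) shows that all correlators vanish in all phases. Otherwise $Y_0^\circ$ is a dense Zariski open subset of $Y_0$, and $\dim Y_0=d$. Choose a finite map $Y_0\to\CC^d$. Each of its components satisfies in $R$ a monic equation of positive degree. Composing with these polynomials we get a finite map $u:Y_0\to\CC^d$ with
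\begin{equation*}
u_i=\dd W(w_i)
\end{equation*}
for some invariant polynomial vector fields $w_i$. Define the invariant function
\begin{equation*}
\Delta=\Omega(v_1,\ldots,v_r,w_1,\ldots,w_d)\ .
\end{equation*}

\medskip\noindent
{\bf (C)} {\it For $f\in\CC[X]^G$, the function of generic $z\in\CC^d$
\begin{equation*}
p_f(z)=\sum_{y\in u^{-1}(z)}\ \frac1{|G_y|}\ \frac{f\,\Delta\,\Omega_Y}{\dd u_1\wedge\cdots\wedge\dd u_d}\,(y)
\end{equation*}
is a polynomial. For every value of the FI-parameter
\begin{equation}
\langle f\rangle=\pm(2\pi i)^d\,p_f(0)\ , \label{res}
\end{equation}
with a sign that depends only on $d$.}
\medskip

In other words, the correlator is the residue of $f\Delta\,\Omega_Y/(u_1\cdots u_d)$ on the singular space $Y_0$. For trivial $G$ and $X=\CC^n$ this is Vafa's formula \cite{Va}, rewritten with the transformation law for Grothendieck residues. For tori it is related to the toric residues of \cite{CCD}.

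To prove (C), note first that $p_f$ is rational, being a multiple of a trace in the field extension $\CC(Y_0)/\CC(u)$. By (\ref{split}), the integral of $\Omega_Y\wedge\overline{\Omega_Y}$ over a bounded part of $Y_0^\circ$ is a multiple of the integral of $\Omega\wedge\overline{\tO}$ over a bounded part of $M_0$. This is finite by (\ref{bound}). The Cauchy-Schwarz inequality then shows that $p_f$ is locally square-integrable, so it has no poles.

Now take $s'=\sum\bar u_i\,w_i$, for which $Qs'=|u|^2+\sum\dd\bar u_i\,w_i$. Let $F$ have compact support and $F(0)=1$. Since $(\mu,u)$ is proper, $F(Qs')$ is a cut-off, by the identity (\ref{FQ}) for $s'$. Only the term of order $d$ in its expansion contributes to (\ref{loc}). Applying (B) at the level $t=0$ gives
\begin{align*}
\langle f\rangle&=\pm\int_{Y_0^\circ}F^{(d)}(|u|^2)\,f\Delta\,\Omega_Y\wedge\dd\bar u_1\wedge\cdots\wedge\dd\bar u_d\\
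&=\pm\int_{\CC^d}F^{(d)}(|z|^2)\,p_f(z)\,\dd^dz\wedge\dd^d\bar z\ .
\end{align*}
By the mean value property $p_f(z)$ may be replaced with $p_f(0)$. The remaining integral is $\pm(2\pi i)^d$, because $\int_0^\infty F^{(d)}(x)\,x^{d-1}\dd x=(-1)^d(d-1)!$. This proves (\ref{res}).

\subsubsection*{An example with no semiclassical vacuum}

Let $SU(k)$ act on $N$ copies of $\CC^k$, with $N>k\ge2$. Then $Y_0$ is the affine cone over the Grassmannian ${\rm Gr}(k,N)$, and its Pl\"ucker coordinates are the baryons. Let $W$ be a polynomial in the baryons with no critical point on the cone away from the vertex. The only vacuum is then the origin, where the whole gauge group is unbroken.

The same cone is the quotient of $N$ copies of $\CC^{N-k}$ by $SU(N-k)$. The two forms $\Omega_Y$ differ by a nowhere-vanishing algebraic function on the punctured cone, which must be constant. The vector fields of $\mathfrak{sl}_N$ and the Euler field span the tangent bundle of the punctured cone, and they lift to both models. By the Nullstellensatz both rings $R$ are then finite-dimensional, and the $w_i$ can be chosen to be the same polynomial combinations of these fields on the two sides.

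So by (C) the two models have the same correlators, up to a constant independent of $f$ and $W$. This is what the duality of Hori and Tong \cite{HT} predicts. For $N=k+1$ the dual group is trivial, and the $SU(k)$ correlators are given by Vafa's formula for $N$ free baryons.

\section{The chiral rings of $X$ and of $X\qq G$}

\subsection{The twisted Cartan complex}

In this section $X$ is a smooth variety, projective over an affine one. The action of $G^\CC$, the form $\Omega$, the function $W$ and all sheaf cohomology are algebraic. A phase is a choice of equivariant ample line bundle, with semistable locus $X^{ss}$. We call it an orbifold phase if the $G^\CC$-stabilizers on $X^{ss}$ are finite, and then write $Y$ for the orbifold $[X^{ss}/G^\CC]$. The rings to be compared are the hypercohomologies
\begin{equation*}
\cB(X)=\HH^\ast(X;\Lambda^\bullet TX,\iota_{\dd W})^G\ ,\qquad \cB(Y)=\HH^\ast(Y;\Lambda^\bullet TY,\iota_{\dd W})\ .
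\end{equation*}
The first covers both families of local observables of \cite{Bap}. For $W=0$ it is $\bigoplus H^p(X;\Lambda^qTX)^G$, and for affine $X$ its degree zero part is $R$. Restriction to $X^{ss}$ and projection modulo the $v_a$ define a ring homomorphism $\kappa:\cB(X)\to\cB(Y)$. For the structure sheaf alone, the corresponding map is an isomorphism whenever $X^{ss}$ is non-empty \cite[Prop.~2.11]{Te}. For $\kappa$ this fails.

To measure the failure, let $\sigma^a$ be linear coordinates on $\g^\CC$, of degree two. Consider the complex of equivariant vector bundles
\begin{equation*}
\cC_X=\Omega_X^\bullet\otimes\CC[\sigma]\ ,\qquad D=\dd W\wedge\ +\ \sigma^a\iota_{v_a}\ ,
\end{equation*}
and put $\cH_G(X)=\HH^\ast(X;\cC_X)^G$. We use the same notation for other smooth varieties and reductive groups, always with the restricted superpotential. The {\it Hodge degree} is the form degree plus the polynomial degree in $\sigma$. It defines a filtration of $\cC_X$ that is finite in each total degree, and whose associated graded is the complex with $W=0$. So a filtered map that is an isomorphism on cohomology for $W=0$ is also one for general $W$.

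We have $\iota_{v_a}\tO=0$. Contracting $\dd W\wedge\Omega=0$ with all the $v_a$ gives $\dd W\wedge\tO=0$ as well. It follows that $b\mapsto\iota_b\tO$ is a morphism of complexes from $\Lambda^\bullet TX$ to $\cC_X[d]$. It induces a map
\begin{equation*}
\Phi:\ \cB(X)\longrightarrow\cH_G(X)
\end{equation*}
that makes no reference to a phase.

The phase enters through the Kempf-Ness stratification, whose properties we recall from \cite{Ki} and \cite[\S 2.1]{HL}. There are invariant open sets $X^{ss}=X_0\subset\cdots\subset X_m=X$ such that $S_i=X_i\setminus X_{i-1}$ is smooth and connected, of codimension $c_i$. Each stratum has a non-trivial one-parameter subgroup $\gamma_i$ of $G^\CC$, with centralizer $L_i$, and a component $Z_i$ of the fixed locus of $\gamma_i$ in $X_i$. The points $x$ with $\lim_{z\to0}\gamma_i(z)x\in Z_i$ form an affine bundle $B_i\to Z_i$. If $P_i$ is the parabolic subgroup of non-negative $\gamma_i$-weights, then
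\begin{equation}
S_i\simeq G^\CC\times_{P_i}B_i\ . \label{KN}
\end{equation}
Along $Z_i$ the normal bundle of $S_i$ has negative $\gamma_i$-weights.

\medskip\noindent
{\bf (D)} {\it In every phase the restriction $\cH_G(X)\to\cH_G(X^{ss})$ is surjective. Its kernel ${\mathcal K}$ has a filtration with quotients $\cH_{L_i}(Z_i)[-2c_i]$, and meets the image of $\Phi$ only in zero. In every orbifold phase
\begin{equation}
\ker\kappa=\ker\Phi\ , \label{ker}
\end{equation}
and there is an exact sequence}
\begin{equation}
0\longrightarrow{\mathcal K}\longrightarrow\coker\Phi\longrightarrow\coker\kappa\longrightarrow0\ . \label{cok}
\end{equation}

The surjectivity is a form of Kirwan's theorem. For $W=0$ it is due to Teleman \cite[\S 7]{Te}, and its counterpart for B-branes is in \cite{HL, BFK}. What is new in (D) is the position of the image of $\Phi$, and with it (\ref{ker}) and (\ref{cok}). The proof uses Teleman's weight argument and the Euler class argument of Atiyah and Bott \cite{AB}.

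\subsection{The unstable strata}

Fix one stratum and drop the index, writing $X'$ for $X_i$ and $\cN$ for the normal bundle of $S$. Let $E$ be a bounded complex of equivariant vector bundles on $S$ such that $E|_Z$ has no cohomology sheaves of positive weight. We claim that restriction gives an isomorphism
\begin{equation}
\HH^\ast(S;E)^G\ \simeq\ \HH^\ast(Z;E|_Z)^L\ . \label{wt}
\end{equation}
In particular both sides vanish when all the weights are negative.

Indeed, as in \cite[\S 2]{Te}, it follows from (\ref{KN}) that the left side is computed from $(\Lambda^\bullet{\mathfrak u}^\ast\otimes\HH^\ast(B;E))^L$, where ${\mathfrak u}$ is the nilradical of the parabolic. Filter $E|_B$ by the powers of the ideal of $Z$. This filtration is finite in each weight. Both ${\mathfrak u}^\ast$ and the conormal bundle of $Z$ in $B$ have negative weights, so no term that contains one of them has invariants. The term that remains is the right side of (\ref{wt}).

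\subsubsection*{Restriction to the fixed locus}

The first consequence is that $\cH_G(S)\to\cH_L(Z)$ is an isomorphism. It is enough to take $W=0$. The part of $\cC_S$ of Hodge degree $p$ is then the $p$-th graded symmetric power of the two-term complex $\Omega_S^1\to\g^\ast\otimes\OO_S$. Along $Z$ the positive weight part of this two-term complex is contractible, by (\ref{KN}). Its weight zero part is $\Omega^1_Z\to{\mathfrak l}^\ast\otimes\OO_Z$. So the symmetric power has no cohomology of positive weight, and its weight zero part restricts quasi-isomorphically to the part of $\cC_Z$ of Hodge degree $p$. Now apply (\ref{wt}).

\subsubsection*{The Thom isomorphism}

The only local cohomology sheaf of $\OO_{X'}$ along $S$ is in degree $c$. It is filtered by the order of the pole, with quotients $\Sym^k\cN\otimes\det\cN$. The complex $\cC_{X'}|_S$, in turn, is filtered by the number of conormal factors, with quotients $\cC_S\otimes\Lambda^j\cN^\ast[-j]$. This is a filtration by subcomplexes because the $v_a$ are tangent to $S$.

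In the tensor product, the piece with $k=0$ and $j=c$ is a subcomplex isomorphic to $\cC_S[-c]$. Its inclusion defines the Gysin map
\begin{equation}
\cH_G(S)[-2c]\longrightarrow\HH_S^\ast(X';\cC_{X'})^G\ . \label{thom}
\end{equation}
Every other piece is a shift of $\cC_S\otimes\Sym^k\cN\otimes\Lambda^{c-j}\cN$ with $k+c-j>0$. In each Hodge degree its cohomology along $Z$ has only negative weights, so by (\ref{wt}) it contributes nothing. Thus (\ref{thom}) is an isomorphism.

\subsubsection*{The Euler class}

We next show that the composition
\begin{equation*}
\varepsilon:\ \cH_G(S)[-2c]\longrightarrow\cH_G(X')\longrightarrow\cH_L(Z)
\end{equation*}
is injective. Choose an $L$-invariant complement in ${\mathfrak l}$ to the line of $\gamma$, and let $\sigma_0$ be the coordinate along that line. Since $\gamma$ acts trivially on $Z$, the differential of $\cC_Z$ does not involve $\sigma_0$. So $\cH_L(Z)$ is a space of polynomials in $\sigma_0$, and $\delta=(\partial/\partial\sigma_0)^c$ is a chain map. The map $\delta\varepsilon$ preserves the total degree and the Hodge filtration. We claim that it is bijective, and again it is enough to take $W=0$.

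In that case the self-intersection formula gives $\varepsilon(\alpha)=e(\cN)\,\alpha|_Z$, where $e(\cN)$ is the equivariant Euler class. (The usual proof applies. Deformation to the normal cone over $\mathbb P^1$ reduces the formula to the zero section of $\cN$, where every class extends and one uses the projection formula.) The class $e(\cN)$ has degree at most $c$ in $\sigma_0$. The coefficient of $\sigma_0^c$ is a function on $Z$, and restriction to a point shows that it is, up to sign, the product of the weights of $\cN$. This is a non-zero constant. Hence $\alpha\mapsto\delta(e(\cN)\alpha)$ preserves the degree in $\sigma_0$ and multiplies each leading coefficient by a non-zero number. It is therefore bijective, as claimed.

\subsubsection*{End of the proof}

Since $\varepsilon$ is injective, the long exact sequence of local cohomology breaks into
\begin{equation*}
0\longrightarrow\cH_G(S_i)[-2c_i]\longrightarrow\cH_G(X_i)\longrightarrow\cH_G(X_{i-1})\longrightarrow0\ .
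\end{equation*}
This gives the surjectivity in (D) and the filtration of ${\mathcal K}$. The injectivity of $\varepsilon$ also shows that a class on $X_i$ vanishes if it vanishes both on $X_{i-1}$ and on $Z_i$.

The $v_a$ are linearly dependent over $\CC$ at each point of $Z_i$, so $\tO$ vanishes there. Every class $\Phi(b)$ thus restricts to zero on $Z_i$, already at the level of complexes. If it also vanishes on $X^{ss}$, then by induction it vanishes on $X_1,\ldots,X_m=X$. Hence ${\mathcal K}$ meets the image of $\Phi$ only in zero.

Finally, in an orbifold phase the map $\Omega^1\to\g^\ast\otimes\OO$ is surjective on $X^{ss}$, and its kernel is the pull-back of $\Omega^1_Y$. Using the Hodge filtration once more, $\cH_G(X^{ss})$ is the hypercohomology of $(\Omega^\bullet_Y,\dd W\wedge)$. Contraction with $\Omega_Y$ identifies this with $\cB(Y)$. Under this identification $\kappa$ is $\Phi$ followed by restriction, and (\ref{ker}) and (\ref{cok}) follow.

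\subsection{Consequences and examples}

For affine $X$ the criterion (\ref{ker}) is explicit. An invariant polynomial $f$ vanishes in the chiral ring of an orbifold quotient if and only if
\begin{equation}
f\,\tO=\dd W\wedge\alpha+\sigma^a\iota_{v_a}\alpha \label{rel}
\end{equation}
for some invariant polynomial form $\alpha(\sigma)$. The relations $f=\dd W(w)$ of \cite{Bap} are the special solutions $\alpha=\iota_w\tO$.

There can be others. Let $U(1)$ act on $\CC^{2m}$ with generator $v=\sum(x_j\partial_{x_j}-y_j\partial_{y_j})$, and take $W=\sum x_jy_j$, so that $R=\CC$. The form $\varpi=\sum\dd x_j\wedge\dd y_j$ satisfies $\iota_v\varpi=\dd W$. With $\Omega=\varpi^m/m!$, the form
\begin{equation*}
\alpha=\sum_{k=0}^{m-1}(-\sigma)^k\,\frac{\varpi^{m-1-k}}{(m-1-k)!}
\end{equation*}
solves (\ref{rel}) for $f=1$. So $\kappa$ is not injective on $R$, in agreement with the fact that $W$ has no critical point on either smooth quotient.

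For the cokernel, consider the model of a smooth quintic $q$, with charges $(1,1,1,1,1,-5)$ and $W=p\,q(x)$. In both phases there is one stratum and $Z$ is the origin. In the Landau-Ginzburg phase $c=1$ and $\kappa$ is onto, so (\ref{cok}) gives $\coker\Phi\simeq\CC[\sigma][-2]$. In the geometric phase $c=5$ and ${\mathcal K}\simeq\CC[\sigma][-10]$. There $\coker\kappa$ has dimension four, which accounts for the even cohomology of the quintic.

A last consequence of (D) concerns the singular phases. Suppose that $W$ has a critical point in some orbifold phase. Evaluation at that point shows that $\kappa(1)\neq0$, so $\Phi(1)\neq0$. Then $\cH_G(X^{ss})\neq0$ in every phase. But filtering by the degree in $\sigma$ shows that $\cC_X$ is exact wherever $\dd W\neq0$. So $W$ has a semistable critical point in every phase, singular or not. This persistence of classical supersymmetric vacua requires neither a compact critical set nor a non-zero Witten index.

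\appendix

\section{Notation and conventions}

\noindent
$\bullet$ $X$ is a connected K\"ahler manifold of complex dimension $n$, with complex structure $J$, metric $g_X$ and K\"ahler form $\omega_X=g_X(J\cdot,\cdot)=(i/2)h_{j\bar k}\,\dd w^j\wedge\dd\bar w^k$. We write $TX$ for its holomorphic tangent bundle, and $|\dd W|^2=h^{j\bar k}\,\partial_jW\,\overline{\partial_kW}$.

\medskip\noindent
$\bullet$ $G$ is compact and connected, of dimension $r$, and $d=n-r$. It acts on $X$ by holomorphic isometries. The basis $e_a$ of $\g$ is orthonormal for an invariant inner product, which also defines $\vol G$. The induced vector fields are $\he_a$, and the equivariant moment map satisfies $\dd\mu_a=\iota_{\he_a}\omega_X$. These signs are those of \cite{Bap}.

\medskip\noindent
$\bullet$ Locally $\dd^A\phi=\dd\phi+A^a\he_a$, and $\ast\nabla^A\!\ast\xi$ is the divergence of $\xi$. Integrals over orbifolds include the inverse order of the generic stabilizer. Contractions are ordered by $\iota_{b\wedge b'}=\iota_b\,\iota_{b'}$, and in section 4 the bundle $\Lambda^qTX$ is placed in degree $-q$.

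\begin{thebibliography}{99}

\bibitem{AB} M. Atiyah and R. Bott, {\it The Yang-Mills equations over Riemann surfaces}, Phil. Trans. Roy. Soc. London A 308 (1983) 523.

\bibitem{BFK} M. Ballard, D. Favero and L. Katzarkov, {\it Variation of geometric invariant theory quotients and derived categories}, J. reine angew. Math. 746 (2019) 235.

\bibitem{Bap} J. M. Baptista, {\it Twisting gauged non-linear sigma-models}, arXiv:0707.2786.

\bibitem{CCD} E. Cattani, D. Cox and A. Dickenstein, {\it Residues in toric varieties}, Compositio Math. 108 (1997) 35.

\bibitem{CL} H.-L. Chang and M.-L. Li, {\it Virtual residue and an integral formalism}, arXiv:1508.02769.

\bibitem{Cor} K. Corlette, {\it Flat $G$-bundles with canonical metrics}, J. Diff. Geom. 28 (1988) 361.

\bibitem{Don} S. Donaldson, {\it Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. 55 (1987) 127.

\bibitem{DG} N. Doroud and J. Gomis, {\it Gauge theory dynamics and K\"ahler potential for Calabi-Yau complex moduli}, arXiv:1309.2305.

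\bibitem{DH} J. Duistermaat and G. Heckman, {\it On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. 69 (1982) 259.

\bibitem{EHKR} R. Eager, K. Hori, J. Knapp and M. Romo, {\it Grade restriction rule for D-brane transport in non-abelian gauged linear sigma models}, arXiv:2611.24250.

\bibitem{GS} V. Guillemin and S. Sternberg, {\it Symplectic techniques in physics}, Cambridge Univ. Press, 1984.

\bibitem{HL} D. Halpern-Leistner, {\it The derived category of a GIT quotient}, arXiv:1203.0276.

\bibitem{HLS} D. Halpern-Leistner and S. Sam, {\it Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. 33 (2020) 735.

\bibitem{HHP} M. Herbst, K. Hori and D. Page, {\it Phases of $N=2$ theories in $1+1$ dimensions with boundary}, arXiv:0803.2045.

\bibitem{HeL} M. Herbst and C. Lazaroiu, {\it Localization and traces in open-closed topological Landau-Ginzburg models}, hep-th/0404184.

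\bibitem{HT} K. Hori and D. Tong, {\it Aspects of non-abelian gauge dynamics in two-dimensional $N=(2,2)$ theories}, hep-th/0609032.

\bibitem{JKKW} L. Jeffrey, Y.-H. Kiem, F. Kirwan and J. Woolf, {\it Cohomology pairings on singular quotients in geometric invariant theory}, math/0101079.

\bibitem{Ki} F. Kirwan, {\it Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.

\bibitem{KR} B. K\"uster and P. Ramacher, {\it Asymptotic expansion of generalized Witten integrals for Hamiltonian circle actions}, arXiv:1910.04752.

\bibitem{La} F. Labourie, {\it Existence d'applications harmoniques tordues \`a valeurs dans les vari\'et\'es \`a courbure n\'egative}, Proc. Amer. Math. Soc. 111 (1991) 877.

\bibitem{LLS} C. Li, S. Li and K. Saito, {\it Primitive forms via polyvector fields}, arXiv:1311.1659.

\bibitem{Te} C. Teleman, {\it The quantization conjecture revisited}, Ann. of Math. 152 (2000) 1, math/9808029.

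\bibitem{Va} C. Vafa, {\it Topological Landau-Ginzburg models}, Mod. Phys. Lett. A 6 (1991) 337.

\bibitem{W1} E. Witten, {\it Mirror manifolds and topological field theory}, hep-th/9112056.

\bibitem{W2} E. Witten, {\it Two dimensional gauge theories revisited}, hep-th/9204083.

\bibitem{W3} E. Witten, {\it Phases of $N=2$ theories in two dimensions}, hep-th/9301042.

\bibitem{YC} Y. Yomdin and G. Comte, {\it Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
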